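\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Fibration theorems without curvature bounds]{Disc splitting, a metric transformation theorem and smooth fibration theorems without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{abstract}
Huang and Huang proved a smooth fibration theorem for collapsed manifolds that have Ricci curvature bounded below and satisfy a generalized Reifenberg condition. We replace the curvature bound by one of its metric consequences: the space almost splits near some point of every almost flat disc. No measure or doubling property is used, and the base need only be Reifenberg. The resulting hypotheses characterize smooth fiber bundles. The main tool is a transformation theorem for geodesic spaces. We also disprove two natural strengthenings. The generalized Reifenberg condition alone does not give the fibration, and even with almost nonnegative Ricci curvature there may be no almost Riemannian submersion.
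\end{abstract}

\maketitle

\section{Introduction}

\subsection{Smooth fibration theorems via metric splitting}

A closed manifold that is sufficiently Gromov-Hausdorff close to a given smooth manifold fibers over it, provided its sectional curvature is bounded on both sides (Fukaya \cite{Fu87}) or from below (Yamaguchi \cite{Y91}). By examples of Anderson \cite{An}, a bound on the Ricci curvature is not enough. Huang and Huang \cite{HH} found a metric condition that restores the conclusion and unifies many earlier sufficient conditions. Below, $\Phi:\R^+\to\R^+$ always denotes a function with $\Phi(t)\to0$ as $t\to0$, and $1\le k\le n$.

\begin{defn}[\cite{HH}]
For a point $p$ of a metric space $X$, let $\theta_{p,\ell}(r)$ be the infimum of $r^{-1}d_{GH}(B_r(p),B_r((0^\ell,z)))$ over all pointed metric spaces $(Z,z)$, the second ball being taken in $\R^\ell\times Z$. The space $X$ satisfies the \emph{$(\Phi;k,\delta)$-generalized Reifenberg condition} if
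\begin{equation}\label{GR}
\theta_{p,\ell}(s)\le\Phi(\max\{\delta,\theta_{p,\ell}(r)\})\qquad\text{for all }p\in X,\ \ell\ge k,\ 0<s\le r\le1 .
\end{equation}
\end{defn}

Their main result, \cite[Theorem 1.6]{HH}, concerns a closed $n$-manifold $M$ with $\Ric\ge-(n-1)$ that satisfies \eqref{GR} and is $\delta$-close to a $k$-manifold $N$ with $|\sec_N|\le1$ and $\inj_N\ge1$. For $\delta$ small in terms of $n,\ep,\Phi$, it gives a $C(n)$-Lipschitz smooth fibration $M\to N$ that is an $\ep$-Gromov-Hausdorff approximation.

Huang, Huang, Wang and Zhu \cite{HHWZ} have since allowed bases with a lower Ricci bound and almost Euclidean balls, and have proved equivariant versions. Chen \cite{Chen} studied the monotonicity opposite to \eqref{GR}. For recent fibration theorems on $\RCD$ and Alexandrov spaces, see \cite{Wang,JY}. All these works assume a lower curvature bound.

When $k=n$ no curvature bound is needed, by the intrinsic Reifenberg theorem of Cheeger and Colding \cite[Appendix 1]{CC97}. One would therefore like to delete the Ricci bound from the theorem of Huang and Huang. Theorem \ref{ex1} below shows that the resulting statement is false. However, only the following weak trace of the splitting theorem has to be kept.

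\begin{defn}
A metric space $X$ satisfies the \emph{$(\Phi;k,\delta)$-disc splitting condition} if the following holds for all $\ell>k$, $t\in[\delta,1)$ and $r\in(0,1]$. For every map $\iota:B_r(0^\ell)\to X$ of distortion at most $tr$, there are a point $p$ in the image of $\iota$ and a radius $u\in[tr,r]$ with $\theta_{p,\ell}(u)\le\Phi(t)$.
\end{defn}

A $k$-manifold is \emph{uniformly $(\delta,r_0)$-Reifenberg} if $d_{GH}(B_s(q),B_s(0^k))\le\delta s$ for all its points $q$ and all $s\le r_0$. Our main theorem is the following.

\begin{thm}\label{main}
For all $n$, $\ep>0$ and $\Phi$ there is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $0<r_0\le1$. Let $M$ be a closed Riemannian $n$-manifold satisfying the $(\Phi;k,\delta)$-generalized Reifenberg and disc splitting conditions. Let $N$ be a closed, uniformly $(\delta,r_0)$-Reifenberg Riemannian $k$-manifold with $d_{GH}(M,N)\le\delta r_0$.

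Then there is a smooth fibration $f:M\to N$ with connected fibers that is an $\ep$-Gromov-Hausdorff approximation. Moreover, whenever $d(x,f^{-1}(q))\le1$,
\begin{equation}\label{holder}
(1-\ep)\,d(x,f^{-1}(q))^{1+\ep}\le d(f(x),q)\le(1+\ep)\,d(x,f^{-1}(q))^{1-\ep}.
\end{equation}
\end{thm}

A lower Ricci bound implies disc splitting (Proposition \ref{rcd}). A base with $|\sec|\le1$ and $\inj\ge1$ is uniformly $(\sqrt\delta,\sqrt\delta)$-Reifenberg. So Theorem \ref{main} contains the existence of the fibration in \cite[Theorem 1.6]{HH}, and it also covers the bases of \cite{HHWZ}. The Lipschitz bound is discussed in Remark \ref{rem-lip}.

A lower Ricci bound restricts the topology of the fibers. For example, if $\Sigma$ is a surface of genus two, the projection $\Sigma\times N\to N$ cannot arise from a collapse with such a bound, by the Margulis lemma of \cite{KW}. Our hypotheses impose no restriction at all.

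\begin{cor}\label{char}
A closed smooth $n$-manifold $M$ fibers smoothly, with connected fibers, over a closed Riemannian $k$-manifold $N$ if and only if there are $\Phi$, $\delta_i\to0$ and metrics $g_i$ such that $(M,g_i)$ converges to $N$ and satisfies the $(\Phi;k,\delta_i)$-generalized Reifenberg and disc splitting conditions.
\end{cor}

\subsection{A transformation theorem for geodesic spaces}

The transformation theorems of \cite{CN,CJN,HH} state that a harmonic splitting map still splits on smaller balls after a linear change of the target. We construct a map with the metric version of this property. In the next statement, a $\delta$-base is an almost flat $k$-manifold $N$ with a local approximation $h:X\to N$. A map is $\ep$-regular on $B_r(x)$ if, in normal coordinates and after a linear change $T_r$, it is the $\R^k$-component of an almost splitting of the ball. See Definition \ref{def-reg}.

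\begin{thm}\label{trans}
For all $n$, $\Phi$, $\eta_0>0$ and small $\ep>0$ there is $\delta>0$ with the following property. Let $X$ be a geodesic space with a $\delta$-base $(N,h)$, satisfying the $(\Phi;k,\delta)$-generalized Reifenberg and disc splitting conditions. Assume $\theta_{x,n+1}(r)>\eta_0$ for all $x$ and all $r\le1$. Then there is $f:X\to N$ with $d(f,h)\le\ep$ that is $\ep$-regular on every ball of radius at most $1$. At each point,
\[
|T_rT_t^{-1}|\le(1+C(n)\ep)\max\{r/t,t/r\}^{C(n)\ep}.
\]
\end{thm}

The proof goes down through the scales. Where the space looks like $\R^\ell\times Z$, mollification controls the map in the $\R^\ell$-directions. The difficulty is its dependence on $Z$, which in \cite{HH} is removed by a gap theorem for harmonic functions. We use instead that the points of $Z$ with no further splitting cannot be arranged along a segment. Chains of such points advance very slowly, and an average over chains is nearly independent of the $Z$-variable. The averaging takes place in the target, so no measure or partition of unity on $X$ is needed.

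\subsection{Sharpness}

Let $\bS$ be the circle of length $10$. The disc splitting condition cannot be omitted.

\begin{thm}\label{ex1}
There is $\Phi$ such that, for every $\delta>0$, some closed Riemannian $3$-manifold $M$ satisfies the $(\Phi;1,\delta)$-generalized Reifenberg condition and $d_{GH}(M,\bS)\le\delta$, while no smooth fibration $M\to\bS$ is a $1$-Gromov-Hausdorff approximation.
\end{thm}

Yamaguchi's fibration is an almost Riemannian submersion, and it is noted in \cite{HH} that the method there does not give this property. Under the hypotheses of \cite[Theorem 1.6]{HH} the property is in fact false.

\begin{thm}\label{ex2}
There is $\Phi$ such that, for all $\delta>0$ and $K\ge1$, some metric on $M=S^3\times S^1$ satisfies $\Ric\ge-\delta$, the $(\Phi;1,\delta)$-generalized Reifenberg condition and $d_{GH}(M,\bS)\le\delta$, while no smooth map $f:M\to\bS$ has $K^{-1}\le|df|\le K$.
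\end{thm}

\subsection{Some other remarks}

\begin{rem}\label{rem-lip}
Theorem \ref{main} does not assert a uniform Lipschitz bound, and in its generality there is none (Remark \ref{nolip}). For bases with $|\sec_N|\le1$ and $\inj_N\ge1$, we do not know whether the Lipschitz bound of \cite{HH} survives without a Ricci bound on $M$.
\end{rem}

\begin{rem}
Several ideas are borrowed. The scale-by-scale construction is Reifenberg's method, as in \cite{CC97}; see \cite{Zang} for subsets of $\R^n$ close to unions of parallel planes. The induction on the number of Euclidean factors comes from \cite{HH}. Our chain counting is the mechanism behind Laakso's characterization of snowflakes in \cite{TW}. Lemma \ref{align} is related to the alignment of splittings in \cite{KL} and to the uniqueness of the Euclidean factor in \cite{FLS}. The first example uses Hedlund's tubes \cite{Hed}, and the metrics in the second are variants of those of Pan and Wei \cite{PW} and Pan \cite{Pan}.
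\end{rem}

Section \ref{sec2} sets up charts and frames. Section \ref{sec3} proves the substitute for the gap theorem, and Section \ref{sec4} proves Theorem \ref{trans}. Section \ref{sec5} gives sufficient conditions for our hypotheses. Theorem \ref{main} and Corollary \ref{char} are proved in Section \ref{sec6}, and the examples are built in Section \ref{sec7}.

\section{Preliminary}\label{sec2}

Balls are closed, manifolds are connected, and $X$ is a geodesic space. Maps need not be continuous. The distortion of a map $\psi$ is $\sup|d(\psi y,\psi y')-d(y,y')|$. A \emph{co-isometry} is a linear map $P$ with $PP^{\mathsf T}=\mathrm{Id}$. Constants $C$ depend only on $n$, and $\ep,\delta$ are small in terms of $n$.

Since $\theta\le1$, we may replace $\Phi(t)$ by $t+\sup_{t'\le t}\min\{1,\Phi(t')\}$. Thus $\Phi$ is nondecreasing, and both conditions persist when $\delta$ is increased or distances are scaled up.

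\begin{defn}
An \emph{$\ep$-chart of rank $\ell$} on $B=B_r(x)$ is a map $\psi=(\pi,\zeta):B\to\R^\ell\times Z$, for some metric space $Z$, such that $\pi(x)=0$ and
\begin{itemize}
\item[(a)] $\psi$ has distortion at most $\ep r$;
\item[(b)] each point $(v,\zeta y)$, $y\in B$, within distance $r$ of $\psi(x)$ is within distance $\ep r$ of a point of $\psi(B)$.
\end{itemize}
We call $\ep r$ the \emph{error} of the chart.
\end{defn}

\begin{lem}\label{charts}
The following hold with universal constants.
\begin{enumerate}
\item If $\theta_{x,\ell}(r)\le\ep$, then $B_r(x)$ has a $C\sqrt\ep$-chart of rank $\ell$. If it has an $\ep$-chart of rank $\ell$, then $\theta_{x,\ell}(r)\le C\ep$.
\end{enumerate}
Now let $(\pi,\zeta)$ be a chart on $B_r(x)$ with error $e\le r/100$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $y=x$ and $u\le r$, or if $d(x,y)+u\le r/2$, then $(\pi-\pi y,\zeta)$ is a chart on $B_u(y)$ with error $Ce$.
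\item If $P$ is a co-isometry, $\pi'(x)=0$ and $|\pi'-P\pi|\le e'$, then $\pi'$ is the first component of a chart with error $e+2e'$.
\item If $y,y'\in B_{r/4}(x)$, $d(\zeta y,\zeta y')\le e$ and $u\le r/4$, then $|\theta_{y,\ell'}(u)-\theta_{y',\ell'}(u)|\le Ce/u$ for all $\ell'$.
\item For a unit vector $\xi$, the oscillation of $\xi\cdot\pi$ on $B_r(x)$ is within $2e$ of $2r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a $C\ep r$-approximation $\psi$ to the model ball with center $(0,z)$. The point $\psi(x)$ is within $(1+C\ep)r$ of both points $(\pm re_1,z)$, hence within $C\sqrt\ep r$ of $(0,z)$. Redefine $\psi(x)=(0,z)$. For the converse, replace $Z$ by $\zeta(B)$.

(2) A point given by (b) for a target within $u$ of $\psi(y)$ lies in $B_{u+2e}(y)$. Move it into $B_u(y)$ along a geodesic.

(3) Use $(\pi',(P^\perp\pi,\zeta))$, where $P^\perp$ is the orthogonal projection onto $\ker P$.

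(4) For $w\in B_u(y)$, find as in (2) a point of $B_u(y')$ whose image is $Ce$-close to $(\pi w-\pi y+\pi y',\zeta w)$. Doing the same from $y'$ to $y$ gives a correspondence of distortion $Ce$.

(5) Apply (a), and apply (b) to $(\pm r\xi,\zeta x)$.
\end{proof}

\begin{defn}\label{def-reg}
A \emph{$\delta$-base} of $X$ is a complete Riemannian $k$-manifold $N$ with $|\sec|\le\delta$ and $\inj\ge1/\delta$, together with a map $h:X\to N$ such that, for all $x$ and $r\le10$, the map $h$ has distortion at most $\delta$ on $B_r(x)$, and $B_r(h(x))$ lies in the $\delta$-neighborhood of $h(B_r(x))$.

A \emph{frame} at $q\in N$ is a map $\Lambda=T\circ\exp_q^{-1}$, where $T$ is a linear isomorphism from the tangent space at $q$ to $\R^k$. It is \emph{tame at scale $r$} if $|T|,|T^{-1}|\le4r^{-1/4}$. A map $f:X\to N$ is \emph{$\ep$-regular} on $B_r(x)$ if, for some frame $\Lambda$ at $f(x)$, the map $\Lambda f$ is the first component of an $\ep$-chart of rank $k$ on $B_r(x)$.
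\end{defn}

Fix a $\delta$-base. Changes of tame frames are affine up to a negligible error.

\begin{lem}\label{frames}
Let $K\ge1$, $r\le10$, and let $\delta$ be small in terms of $K$. Let $\Lambda=T\exp_q^{-1}$ be tame at scale $r/K$, and let $|\Lambda q'|\le Kr$. There is a linear isometry $O$ between the tangent spaces at $q$ and $q'$ such that every $\Lambda'=T'\exp_{q'}^{-1}$ that is tame at scale $r/K$ satisfies
\[
|\Lambda'-T'OT^{-1}(\Lambda-\Lambda q')|\le C(n,K)\,\delta r\qquad\text{on }\{|\Lambda|\le Kr\}.
\]
\end{lem}

\begin{proof}
The set in question lies in $B_a(q)$, where $a=4K^{5/4}r^{3/4}$. By Rauch's theorem, $\exp_{q'}^{-1}\circ\exp_q$ is $(1+C\delta a^2)$-bi-Lipschitz on $B_a(0)$. By polarization it is $C\delta a^3$-close to an affine isometry, whose linear part we call $O$. Finally $|T'|a^3\le C(K)r^2$.
\end{proof}

We call $T'OT^{-1}$ the \emph{transition} from $\Lambda$ to $\Lambda'$. The choice $T'=TO^{-1}$ is called \emph{recentering} $\Lambda$ at $q'$. Lemma \ref{frames} is used whenever we change or recenter a frame.

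\begin{lem}\label{growth}
Let $\delta\le\ep$ and $f:X\to N$.
\begin{enumerate}
\item Let $f$ be $\ep$-regular on $B_r(x)$ and $B_{r'}(x')$, where $r,r'\le10$ and $1/100\le r/r'\le100$. Suppose that $x=x'$, or that $d(x,x')\le r/3$ and the two frames are tame at the scales $r,r'$. Then the transition is $C\ep$-close to an orthogonal matrix.
\item Let $d(f,h)\le\ep$. Then $f$ is $C\ep/t$-regular on $B_t(x)$ in a frame with $T$ isometric, for every $t\le10$. Suppose also that $f$ is $\ep$-regular on $B_t(x)$ in a frame $\Lambda_{x,t}=T_t\exp_{f(x)}^{-1}$ for all $t\in[r,1]$, and take $T_t$ isometric for $t\in(1,10]$. Then
\begin{equation}\label{eq-growth}
|T_tT_u^{-1}|\le(1+C\ep)\max\{t/u,u/t\}^{C\ep}\qquad(t,u\in[r,10]).
\end{equation}
In particular $\Lambda_{x,t}$ is tame at scale $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be the transition from the first frame $\Lambda$ to the second frame $\Lambda'$. If $x=x'$, then $\Lambda'=A\Lambda$ exactly. Restrict both charts to $B_u(x')$, where $u=\min\{r/6,r'\}$. Computing the oscillation of $\xi\cdot\Lambda'f$ in both charts by Lemma \ref{charts}(5), we find that $|A^{\mathsf T}\xi|$ is within $C\ep$ of $1$ for every unit vector $\xi$.

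(2) The first assertion follows from the definition of a base, with $Z$ a point. For \eqref{eq-growth}, apply (1) along a dyadic sequence of radii.
\end{proof}

\begin{lem}\label{perturb}
Let $\delta\le\ep$, let $d(f,h)\le\ep$, and let $\rho:X\to[0,1]$ be $1$-Lipschitz. Suppose $f$ is $\ep$-regular on $B_t(x)$ for all $x$ and all positive $t\in[\rho(x),1]$. Let $f'(y)=f(y)$ where $\rho(y)=0$, and let $|\Lambda_{y,\rho(y)}f'(y)|\le\ep\rho(y)$ elsewhere. Then $d(f',h)\le C\ep$, and $f'$ is $C\ep$-regular on the same balls.
\end{lem}

\begin{proof}
For $y\in B_t(x)$ we have $\rho(y)\le2t$, so \eqref{eq-growth} gives $|\Lambda_{y,2t}f'(y)|\le C\ep t$. Taking $t=1$ bounds $d(f',h)$. Pass to $\Lambda_{x,3t}$ and then to $\Lambda_{x,t}$ by Lemma \ref{growth}(1). We get $|\Lambda_{x,t}f'-\Lambda_{x,t}f|\le C\ep t$ on $B_t(x)$. Now recenter at $f'(x)$ and use Lemma \ref{charts}(3).
\end{proof}

\section{Singular points in $\ell$-splitting balls}\label{sec3}

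In this section $X$ satisfies the $(\Phi;k,\delta)$-disc splitting condition. Fix $\ell\in\{k,\dots,n\}$ and $\eta>0$. We say that $x$ is \emph{singular down to $s$} if
\[
\theta_{x,\ell+1}(u)>\eta\qquad\text{for all }u\in[s,1].
\]

\subsection{A gap lemma for chains}

\begin{lem}\label{gap}
There are an integer $m\ge7$ and $c>0$, depending only on $\eta$ and $\Phi$, such that the following holds if $\delta\le c$. Let $100mb\le R\le1$, and let $(\pi,\zeta)$ be a chart of rank $\ell$ on $B_R(x)$ with error $e\le cb$. Suppose that $x_0,\dots,x_m\in B_{R/20}(x)$ satisfy $d(\zeta x_i,\zeta x_{i+1})\le b$, and that $\theta_{x_i,\ell+1}(u)\ge\eta/2$ for all $i$ and all $u\in[b,mb]$. Then
\[
d(\zeta x_0,\zeta x_m)\le(m-1)b.
\]
\end{lem}

\begin{proof}
Choose $m$ with $\Phi(6/m)\le\eta/4$, and let $c\le1/m$. If the conclusion fails, the triangle inequality gives
\[
(|i-j|-1)b\le d(\zeta x_i,\zeta x_j)\le|i-j|b .
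\]
Put $r=mb/2$. For $(v,w)\in B_r(0)\subset\R^\ell\times\R$, let $i$ be a nearest integer to $m/2+w/b$. Let $\iota(v,w)$ be a point whose image under the chart is within $e$ of $(v,\zeta x_i)$. Then $\iota$ takes values in $B_{R/4}(x)$, and its distortion is at most $2b+3e\le(6/m)r$.

Disc splitting gives $p=\iota(v,w)$ and $u\in[3b,r]$ with $\theta_{p,\ell+1}(u)\le\eta/4$. By Lemma \ref{charts}(4), the corresponding $x_i$ has $\theta_{x_i,\ell+1}(u)\le\eta/4+Cc$. This is impossible for small $c$.
\end{proof}

\subsection{Uniqueness of the Euclidean factor}

\begin{lem}\label{align}
For every $\kappa>0$ there is $c=c(n,\eta,\Phi,\kappa)\in(0,\kappa)$ such that the following holds if $\delta\le c$. Let $x$ be singular down to $s\le c$. Let $(\pi,\zeta)$ and $(\pi',\zeta')$ be charts on $B_{s/c}(x)$, of ranks $\ell$ and $\ell'\le\ell$, with errors at most $cs$. Then $|\pi'-P\pi|\le\kappa s$ on $B_{s/\kappa}(x)$ for some co-isometry $P$.
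\end{lem}

\begin{proof}
Take counterexamples with $c\to0$ and $\ell'$ fixed. Rescale them so that $s=1$, and pass to a pointed ultralimit. The charts induce isometries of the limit onto $\R^\ell\times Z$ and $\R^{\ell'}\times Z'$, with base points $(0,z)$ and $(0,z')$. For a unit vector $v$, the line $t\mapsto(tv,z')$ projects to a geodesic in $Z$ of some constant speed $\alpha\ge0$.

Suppose $\alpha>0$. In the approximating spaces choose points $x_0,\dots,x_m$ whose images under $(\pi',\zeta')$ are within $c$ of $(jv/\alpha,\zeta'x)$, $j=0,\dots,m$. By Lemma \ref{charts}(4), $\theta_{x_j,\ell+1}\ge\eta/2$ on $[1,2m]$. Also $d(\zeta x_i,\zeta x_j)\to|i-j|$ along the ultrafilter. This contradicts Lemma \ref{gap} with $b=1+1/(2m)$.

So $\alpha=0$ for all $v$. Hence $\R^{\ell'}\times\{z'\}$ lies in $\R^\ell\times\{z\}$, and the inclusion is a linear isometric embedding $P^{\mathsf T}$. In either product, the Euclidean coordinates are, up to sign, the Busemann functions of the corresponding lines. Thus $\pi'=P\pi$ in the limit, a contradiction.
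\end{proof}

\section{The transformation theorem}\label{sec4}

\subsection{Gaining one Euclidean factor}

\begin{prop}\label{stage}
Given $n,\Phi,\ell,\eta$ as in Section \ref{sec3} and $\ep>0$, there is $\delta>0$ with the following property. Let $X$ have a $\delta$-base $(N,h)$ and satisfy the $(\Phi;k,\delta)$-disc splitting condition. Let $f:X\to N$ with $d(f,h)\le\delta$, and let $\sigma:X\to[0,1]$. Assume that, for all $x$,
\[
f\text{ is $\delta$-regular on }B_t(x)\text{ if }\sigma(x)<t\le1,\qquad \theta_{x,\ell}(t)\le\delta\text{ if }0<t<\sigma(x).
\]
Then there is $f':X\to N$ with $d(f',h)\le\ep$ that is $\ep$-regular on $B_t(x)$ whenever $x$ is singular down to $t\in(0,1]$.
\end{prop}

\begin{proof}
Take $m$ from Lemma \ref{gap}. For a large integer $I$ put
\[
L=m^I,\qquad\lambda=10^{-3}(m-1)^{-I}.
\]
Then $\lambda+(L\lambda)^{-1}\to0$ as $I\to\infty$. Fix $I$ so that this number is small in terms of $n$. Next fix $\beta>0$ so that $\beta/(\ep\lambda)$ is small in terms of $n$. We choose $\delta$ last, and $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in the point and the scale.

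\medskip
\textbf{Step 1: the starting scale.} Put $a=\delta^{1/10}$ and
\[
\rho(x)=a^2\inf_{y\in X}\bigl(\sigma(y)+d(x,y)\bigr).
\]
This function is $a^2$-Lipschitz, and $\rho\le a^2\sigma$. By Lemma \ref{charts}(1), for $0<r\le\rho(x)$ there is a chart $(\pi_{x,r},\zeta_{x,r})$ of rank $\ell$ on $B_{r/a}(x)$, with error $C\sqrt\delta\,r/a=o(r)$.

Moreover $f$ is $C\delta a^{-2}$-regular on $B_t(x)$ for all positive $t\in[\rho(x),1]$. To see this, choose $y$ with $\sigma(y)+d(x,y)<2t/a^2$. If $8t/a^2\le1$, restrict from $B_{8t/a^2}(y)$ and recenter. Otherwise use Lemma \ref{growth}(2).

Let $r_j(x)=\lambda^j\rho(x)$. Let $S_j$ be the set of points $x$ with $\rho(x)>0$ that are singular down to $r_j(x)$. Thus $S_0\supset S_1\supset\cdots$. Call $g:X\to N$ \emph{$j$-adapted} if for every $x\in S_j$, with $r=r_j(x)$, there are a frame $\Lambda^j_x$ at $g(x)$, tame at scale $r$, and a co-isometry $P^j_x$ such that
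\begin{equation}\label{adapted}
|\Lambda^j_xg-P^j_x\pi_{x,r}|\le\beta r\qquad\text{on }B_r(x).
\end{equation}
Then $g$ is $C\beta$-regular on $B_r(x)$. By Lemma \ref{growth}(1), the transition from $\Lambda^j_x$ to $\Lambda^j_{x'}$ is $C\beta$-close to an orthogonal matrix when $d(x,x')\le r/4$. All errors coming from Lemma \ref{frames} will be $o(r)$.

For $x\in S_0$, the map $f$ gives a chart on $B_{\rho(x)/a}(x)$ with error $o(\rho(x))$. So Lemma \ref{align} shows that $f_0=f$ is $0$-adapted.

\medskip
\textbf{Step 2: averaging over chains.} Let $g=f_j$ be $j$-adapted. In Steps 2 and 3 we construct a $(j+1)$-adapted map $f_{j+1}$. For $x\in S_{j+1}$ write $r_x=r_j(x)$ and $s_x=\lambda r_x$. Write $(\pi_x,\zeta_x)$, $\Lambda_x$, $P_x$ for the chart, frame and co-isometry in \eqref{adapted}. When $x$ is fixed, $r=r_x$ and $s=s_x$.

If $x,x'\in S_{j+1}$ and $d(x,x')\le Lr$, then $r_{x'}=(1+o(1))r$. Lemma \ref{align} gives an orthogonal matrix $O$ such that, for $y,y'\in B_{r_{x'}}(x')$,
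\begin{equation}\label{change}
\begin{aligned}
\pi_xy-\pi_xy'&=O(\pi_{x'}y-\pi_{x'}y')+o(r),\\
d(\zeta_xy,\zeta_xy')&=d(\zeta_{x'}y,\zeta_{x'}y')+o(r).
\end{aligned}
\end{equation}
The second line follows from the first by Pythagoras' theorem.

For $x\in S_{j+1}$ consider the tube
\[
V_x=\{y\in B_{r_x/20}(x):\ d(\zeta_xy,\zeta_xx)\le2s_x\}.
\]
Make $V=\bigcup V_x$ into a graph by joining $y$ and $y'$ if, for some $x\in S_{j+1}$,
\[
y,y'\in V_x\quad\text{and}\quad|\pi_xy-\pi_xy'|\le\beta r_x/L .
\]
Such an $x$ is a \emph{witness} of the edge.

\smallskip
\textbf{Claim.} \emph{If $y\in V_x$ and $y'$ is at most $L$ edges away from $y$, then $|\pi_xy-\pi_xy'|\le2\beta r$ and $d(x,y')\le r/8$.}
\smallskip

Let $x_0=x$, and let $x_1,\dots,x_L$ be the successive witnesses, repeating the last point if necessary. Consecutive tubes meet, so by induction all $x_i$ lie in $B_{Lr}(x)$. The first line of \eqref{change}, summed over the edges, gives the bound on $\pi_x$. The second line gives $d(\zeta_xx_i,\zeta_xx_{i+1})\le5s$.

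Apply Lemma \ref{gap} with $b=5s$ to blocks of $m$ steps. The endpoints of the blocks form a chain of $m^{I-1}$ steps of size at most $5s(m-1)$. Repeating this, we obtain
\[
d(\zeta_xx,\zeta_xx_L)\le5s(m-1)^I=r/200 .
\]
Hence $d(\zeta_xx,\zeta_xy')\le r/100$. Since $|\pi_xy'|\le r/20+3\beta r$, the claim follows.

\smallskip
For each $y\in V$ choose $x(y)$ with $y\in V_{x(y)}$, and define the open set
\[
E(y)=\{q\in N:\ |\Lambda_{x(y)}q-\Lambda_{x(y)}g(y)|<\beta r_{x(y)}\}.
\]
Let $A_i(y)$ be the union of the sets $E(y')$ over all $y'$ at most $i$ edges away from $y$. Put
\[
w_y=\frac1L\sum_{i=1}^L\mathbf 1_{A_i(y)} .
\]
If $y$ and $y'$ are joined, then $A_i(y')\subset A_{i+1}(y)$ and vice versa. Hence $|w_y-w_{y'}|\le1/L$. Define $\bar g(y)\in N$ by requiring that $\Lambda_{x(y)}\bar g(y)$ be the mean of $\Lambda_{x(y)}$ with respect to $w_y\,d\vol_N$.

Let $y\in V_x$, and use $\Lambda_x$ as coordinates on $N$. By the claim, each $y'$ contributing to $w_y$ has $d(x,x(y'))\le r/4$. So $E(y')$ lies between the balls of radii $\beta r/2$ and $2\beta r$ about $\Lambda_xg(y')$. By the claim and \eqref{adapted}, $w_y$ is supported within $5\beta r$ of $P_x\pi_xy$. It equals $1$ on a ball of radius $\beta r/2$.

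On these sets the density of $\vol_N$ is constant up to a factor $2$. By Lemma \ref{frames}, $\Lambda_x\bar g(y)$ is within $o(r)$ of the mean of $\Lambda_x$. Therefore
\begin{align}
|\Lambda_x\bar g(y)-P_x\pi_xy|&\le C\beta r&&\text{for }y\in V_x,\label{bar1}\\
|\Lambda_x\bar g(y)-\Lambda_x\bar g(y')|&\le C\beta r/L&&\text{if $y,y'$ are joined with witness }x.\label{bar2}
\end{align}

\medskip
\textbf{Step 3: mollifying along the Euclidean factor.} Fix a smooth radial probability density $\varphi$ supported in $B_{1/100}(0^\ell)$. For $x\in S_{j+1}$, $y\in B_s(x)$ and $|v|\le1/50$, choose a point $\tau_x(y,v)$ whose image under $(\pi_x,\zeta_x)$ is within $o(r)$ of $(\pi_xy+rv,\zeta_xy)$. This point lies in $V_x$. We may take it to be a Borel function of $v$ with finitely many values.

If $y$ lies in some ball $B_{s_{x'}}(x')$ with $x'\in S_{j+1}$, choose one such $x'$ and define $f_{j+1}(y)$ by
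\[
\Lambda_{x'}f_{j+1}(y)=\int\Lambda_{x'}\bar g(\tau_{x'}(y,v))\,\varphi(v)\,dv .
\]
At all other points put $f_{j+1}=f_j$.

Fix $x\in S_{j+1}$, and set
\[
G(v)=\Lambda_x\bar g(\tau_x(x,v)),\qquad H(z)=\int G(z/r+v)\,\varphi(v)\,dv\quad(|z|<r/100).
\]
By \eqref{bar1}, $|G(v)-rP_xv|\le C\beta r$. Differentiating the kernel, we get
\begin{equation}\label{H}
|H(z)-P_xz|\le C\beta r,\qquad|DH-P_x|\le C\beta,\qquad|D^2H|\le C\beta/r .
\end{equation}

Let $y\in B_s(x)$, let $x'$ be the point chosen for $y$, and let $|v|\le1/100$. By \eqref{change}, $\tau_{x'}(y,v)$ lies in $V_x$ and is joined to $\tau_x(x,\pi_xy/r+Ov)$ with witness $x$. Since $\varphi$ is radial, \eqref{bar2} and Lemma \ref{frames} give
\begin{equation}\label{close}
|\Lambda_xf_{j+1}-H\circ\pi_x|\le C\beta r/L\qquad\text{on }B_s(x).
\end{equation}
In particular,
\begin{equation}\label{onestep}
|\Lambda_xf_{j+1}-\Lambda_xf_j|\le C\beta r\qquad\text{on }B_s(x).
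\end{equation}

By polar decomposition, $DH(0)=QP'$, where $P'$ is a co-isometry and $|Q-\mathrm{Id}|\le C\beta$. Let $\Lambda_x^{j+1}$ be $Q^{-1}\Lambda_x$ recentered at $f_{j+1}(x)$. It is tame at scale $s$, because $1+C\beta\le\lambda^{-1/4}$. By \eqref{H}, \eqref{close} and Taylor's formula,
\[
|\Lambda^{j+1}_xf_{j+1}-P'\pi_x|\le C\bigl(\lambda+(L\lambda)^{-1}\bigr)\beta s+o(r)\le\beta s/2\qquad\text{on }B_s(x).
\]
By Lemma \ref{align}, $\pi_x$ is $o(s)$-close on this ball to an orthogonal transform of $\pi_{x,s}$. Thus $f_{j+1}$ is $(j+1)$-adapted.

\medskip
\textbf{Step 4: the limit.} We show that, for some $C_1=C_1(n)$ and all $J\ge j$,
\begin{equation}\label{tail}
|\Lambda^j_xf_J(y)-\Lambda^j_xf_j(y)|\le C_1\beta r_j(x)\qquad\bigl(x\in S_j,\ y\in B_{r_j(x)/8}(x)\bigr).
\end{equation}
Fix $J$ and argue by downward induction on $j$. We may assume $f_J(y)\ne f_j(y)$. Let $i\in(j,J]$ be the largest index such that $y\in B_{r_i(x')}(x')$ for some $x'\in S_i$. Then $x'\in S_{j+1}$ and $d(x,x')\le r_j(x)/4$.

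If $i=j+1$, then $f_J(y)=f_{j+1}(y)$. If $i>j+1$, then \eqref{tail} for $j+1$ applies to $x'$ and $y$. In both cases, \eqref{onestep} at $x'$ and the bounds on transitions show that the left side of \eqref{tail} is at most $(C+4\lambda C_1)\beta r_j(x)$. So $C_1=2C$ works.

If $f_j(y)$ changes infinitely often, then for each $j$ the estimate \eqref{tail} applies to $y$ with some $x\in S_j$. By tameness, $d(f_J(y),f_j(y))\le C\lambda^{3j/4}$. Hence $f'=\lim f_j$ exists, and \eqref{tail} holds with $f'$ in place of $f_J$.

If $f'(y)\ne f(y)$, then $y\in B_{\rho(x)/8}(x)$ for some $x\in S_0$. Then $\rho(y)>0$, and \eqref{tail} with Lemma \ref{growth}(1) gives $|\Lambda_{y,\rho(y)}f'(y)|\le C\beta\rho(y)$. By Lemma \ref{perturb} and restriction, $d(f',h)\le C\beta$, and $f'$ is $C\beta$-regular on every $B_t(x)$ with $\rho(x)/8\le t\le1$.

Finally let $x$ be singular down to $t<\rho(x)/8$. Choose $j$ with $r_{j+1}(x)\le8t<r_j(x)$. Then $x\in S_j$. By \eqref{adapted}, \eqref{tail} and recentering, $f'$ is $C\beta/\lambda$-regular on $B_t(x)$. Since $C\beta/\lambda\le\ep$, the proposition follows.
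\end{proof}

\subsection{Proof of Theorem \ref{trans}}

Put $\ep_{n+1}=\ep$ and $\eta_{n+1}=\eta_0$. For $\ell=n,\dots,k$, let $\ep_\ell$ be the number $\delta$ given by Proposition \ref{stage} for $(\ell,\eta_{\ell+1},\ep_{\ell+1})$, and choose $\eta_\ell>0$ with $\Phi(\eta_\ell)\le\ep_\ell$. Let $\delta$ be much smaller than all these numbers. Define
\[
\sigma_\ell(x)=\sup\{t\in(0,1]:\theta_{x,\ell}(t)\le\eta_\ell\},\qquad\sup\emptyset=0 .
\]
By \eqref{GR}, $\theta_{x,\ell}(t)\le\ep_\ell$ for $t<\sigma_\ell(x)$. The base gives $\sigma_k\equiv1$, and the assumption on $\theta_{x,n+1}$ gives $\sigma_{n+1}\equiv0$.

Start with $f^{(k)}=h$. Proposition \ref{stage} successively gives maps $f^{(\ell)}$ with $d(f^{(\ell)},h)\le\ep_\ell$ that are $\ep_\ell$-regular on $B_t(x)$ for $\sigma_\ell(x)<t\le1$. Take $f=f^{(n+1)}$. The estimate on $T_rT_t^{-1}$ is \eqref{eq-growth}.\qed

\section{The disc splitting condition}\label{sec5}

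Both of our conditions can be checked along sequences.

\begin{lem}\label{seq}
Consider a family of geodesic spaces $X_\alpha$ and numbers $\delta_\alpha>0$. Below, sequences are taken in spaces $X_{\alpha_i}$ with $\delta_{\alpha_i}\to0$, and $r_i\le1$.
\begin{enumerate}
\item Suppose that $\ell_i\ge k$, $\theta_{p_i,\ell_i}(r_i)\to0$ and $s_i/r_i\to0$ always imply $\theta_{p_i,\ell_i}(s_i)\to0$. Then, for a single $\Phi$, each $X_\alpha$ satisfies the $(\Phi;k,\delta_\alpha)$-generalized Reifenberg condition.
\item Suppose that $\theta_{\iota_i(0),\ell_i}(\sqrt{t_i}\,r_i)\to0$ whenever $\ell_i>k$, $\delta_{\alpha_i}\le t_i\to0$ and $\iota_i$ is a map of $B_{r_i}(0^{\ell_i})$ with distortion at most $t_ir_i$. Then the same conclusion holds for disc splitting.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), let $\Phi(t)$ be $t$ plus the supremum of $\theta_{p,\ell}(s)$ over all data with $\ell\ge k$, $\delta_\alpha\le t$, $s\le r\le1$ and $\theta_{p,\ell}(r)\le t$. It tends to $0$ with $t$: use the hypothesis when $s/r\to0$, and Lemma \ref{charts}(1),(2) when $s/r$ is bounded below. In (2), take the corresponding supremum of $\theta_{\iota(0),\ell}(\sqrt t\,r)$.
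\end{proof}

\begin{prop}\label{rcd}
Let $X$ be a geodesic space in which every ball of radius $r\le1$ is within pointed Gromov-Hausdorff distance $\delta r$ of an $r$-ball in some $\RCD(-(n-1),n)$ space. Then $X$ satisfies the $(\Phi_n;k,\delta)$-disc splitting condition, with $\Phi_n$ depending only on $n$. In particular this holds, for all $\delta>0$, on complete $n$-manifolds with $\Ric\ge-(n-1)$.
\end{prop}

\begin{proof}
In the situation of Lemma \ref{seq}(2), rescale by $(\sqrt{t_i}\,r_i)^{-1}$ at $\iota_i(0)$. A subsequence converges to an $\RCD(0,n)$ space. For every $\ell\le\liminf\ell_i$, the limit contains an isometric copy of $\R^\ell$ through the base point. By the splitting theorem \cite{Gig}, an $\RCD(0,n)$ space containing a line splits along that line, with an $\RCD(0,n-1)$ factor or a point. Applying this to the coordinate axes in turn, we find that $\ell\le n$ and that the limit splits off $\R^\ell$. So Lemma \ref{seq}(2) applies.
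\end{proof}

\begin{prop}\label{bundles}
Let $f:M^n\to N^k$ be a smooth fibration of closed manifolds with connected fibers. Choose a connection and a metric $g_V$ on the vertical bundle, and put $g_\mu=f^*g_N+\mu^2g_V$. Then $(M,g_\mu)\to N$ as $\mu\to0$. For a single $\Phi$, each $(M,g_\mu)$ satisfies the $(\Phi;k,\mu)$-generalized Reifenberg and disc splitting conditions.
\end{prop}

\begin{proof}
The map $f$ is a Riemannian submersion with fibers of diameter $O(\mu)$, which gives the convergence. In local trivializations, $\mu^{-2}g_\mu$ converges smoothly to the product of $\R^k$ and a fiber. So for $\mu_i\to0$ and $r_i\le1$, the pointed spaces $(M,r_i^{-2}g_{\mu_i},p_i)$ subconverge to one of the following:
\begin{itemize}
\item a Riemannian $k$-manifold, which is $\R^k$ when $r_i\to0$, if $r_i/\mu_i\to\infty$;
\item the product of $\R^k$ and a rescaled fiber, if $r_i/\mu_i$ has a finite positive limit;
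\item $\R^n$, if $r_i/\mu_i\to0$.
\end{itemize}
In particular $\theta_{p_i,k}(s_i)\to0$ whenever $s_i\to0$. If $\ell_i>k$, then in both parts of Lemma \ref{seq} the limit contains a flat disc of dimension greater than $k$. Hence $r_i/\mu_i$ is bounded, and eventually $\ell_i\le n$. Balls of radius $o(r_i)$ then converge, after rescaling, to a ball in $\R^n$.
\end{proof}

\section{Smooth fibration theorems}\label{sec6}

In the next two lemmas $(N,h)$ is a $\delta$-base of $X$, with $\delta\le\ep$. The map $f:X\to N$ satisfies $d(f,h)\le\ep$ and is $\ep$-regular on all balls of radius at most $1$.

\begin{lem}\label{open}
If $X$ is complete, then with $\omega(t)=(1+C\sqrt\ep)\max\{t,t^{1-C\ep}\}$,
\begin{equation}\label{omega}
d(f(x),f(y))\le\omega(d(x,y)),\qquad d(x,f^{-1}(q))\le\omega(d(f(x),q)).
\end{equation}
\end{lem}

\begin{proof}
By subdividing geodesics into pieces of length in $[1/4,1/2]$, we may assume that the argument of $\omega$ is at most $1/2$. By \eqref{eq-growth}, $|T_r^{\pm1}|\le(1+C\ep)r^{-C\ep}$. Taking $r=d(x,y)$ gives the first inequality.

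For the second, let $r=(1+C\ep)d(f(x),q)^{1-C\ep}$, with $C$ so large that $|\Lambda_{x,r}q|\le r$. By (b), there is $x_1\in B_r(x)$ with $|\Lambda_{x,r}f(x_1)-\Lambda_{x,r}q|\le\ep r$. Put $r_1=\sqrt\ep\,r$. Passing through $\Lambda_{x,3r}$ and $\Lambda_{x_1,r}$, we obtain
\[
|\Lambda_{x_1,r_1}q|\le C\ep^{1-C\ep}r\le r_1 .
\]
So the step can be repeated. The resulting points converge to a point of $f^{-1}(q)$ within $r/(1-\sqrt\ep)$ of $x$.
\end{proof}

\begin{lem}\label{smooth}
If $X$ is a closed Riemannian $n$-manifold and $N$ is closed, then there is a smooth submersion $F:X\to N$ with $d(F,h)\le C\ep$ that is $C\ep$-regular on all balls of radius at most $1$.
\end{lem}

\begin{proof}
The map $f$ is continuous by Lemma \ref{open}. Embed $N$ in a Euclidean space, with nearest point projection $\Pi$. Let $\chi\ge0$ be smooth, supported in $[0,1)$ and equal to $1$ near $0$. Let $K_t(x,y)$ be $\chi(d(x,y)/t)$, normalized to have integral $1$ in $y$. For small $t$ put
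\[
\bar f(x)=\int f(y)K_t(x,y)\,dy,\qquad F=\Pi\circ\bar f .
\]
The constants in $O(\cdot)$ below may depend on $X$ and $N$, but not on $t$.

Fix $x_0$, and use normal coordinates there. Put $r=10t$, $\Lambda=\Lambda_{x_0,r}$ and $q=f(x_0)$. For the chart $(\Lambda f,\zeta)$, choose points $b_i^\pm$ whose images are within $\ep r$ of $(\pm re_i,\zeta x_0)$. Then
\[
\bigl|4r(\Lambda f)^i(y)-d(y,b_i^-)^2+d(y,b_i^+)^2\bigr|\le C\ep r^2 .
\]
For small $t$ the ball is nearly Euclidean, and the vectors $(b_i^+-b_i^-)/2r$ are orthonormal up to $C\ep$. Hence $|\Lambda f(y)-Py|\le C\ep t$ on $B_r(x_0)$ for some co-isometry $P$.

By tameness, $f(B_r(x_0))$ has diameter $O(t^{3/4})$. Expand $\exp_q^{-1}\circ\,\Pi$ to first order at $\bar f(x)$; the remainder at $f(y)$ is $O(t^{3/2})$. Integrate against $K_t$ and $d_xK_t$, and use $|T_r|=O(t^{-1/4})$. On $B_{5t}(x_0)$ this gives
\[
\Lambda F=\int\Lambda f\,K_t\,dy+O(t^{5/4}),\qquad d(\Lambda F)=\int\Lambda f\,d_xK_t\,dy+O(t^{1/4}).
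\]
For small $t$ it follows that $|\Lambda F(x_0)|\le C\ep t$ and $|d(\Lambda F)-P|\le C\ep$. The same computation applies after recentering $\Lambda$ at $F(x_0)$. So $F$ is a submersion, and it is $C\ep$-regular on balls of radius at most $t$. Lemma \ref{perturb} with $\rho\equiv t$ handles the larger balls.
\end{proof}

We also use the following case of \cite[Theorem 1]{FIKLN}. Let $Y$ be a length space of diameter greater than $R$. Suppose all its $R$-balls are at pointed Gromov-Hausdorff distance less than $\gamma R$ from $B_R(0^k)$, where $\gamma<\gamma(k)$. Then there is a $(1+C\gamma,C\gamma R)$-quasi-isometry from $Y$ to a complete Riemannian $k$-manifold with $|\sec|\le C\gamma R^{-2}$ and $\inj\ge R/2$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $R=\delta^{-1/8}$, and multiply all distances by $R/r_0$. Let $h_0:M\to N$ be a $C\delta R$-approximation. Apply the quoted result to $N$ with $\gamma=C\sqrt\delta$; centers are matched as in Lemma \ref{charts}(1). We obtain a closed manifold $N'$ and a quasi-isometry $h_1:N\to N'$. For small $\delta$, the pairs $(N',h_1h_0)$ and $(N',h_1)$ are $\delta^{1/9}$-bases of $M$ and $N$.

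Counting separated points shows that there is $c(n)>0$ such that, for $j\le n$, no map from $B_1(0^{j+1})$ to $\R^j$ has distortion below $c(n)$. By Lemma \ref{charts}(1), $\liminf_{s\to0}\theta_{x,n+1}(s)\ge c'(n)>0$ on $M$. So \eqref{GR} gives $\theta_{x,n+1}(r)>\eta_0(n,\Phi)$ for all $r\le1$.

For the same reason, $N$ contains no almost flat disc of dimension $\ell>k$ and radius at most $1$, and $\theta_{q,\ell}$ is bounded below for such $\ell$. Since also $\theta_{q,k}\le\delta$, the manifold $N$ satisfies both conditions with a function depending only on $n$.

Apply Theorem \ref{trans} and Lemma \ref{smooth} to $M$ and to $N$, with an accuracy $\ep'\ll\ep$. We get submersions $F:M\to N'$ and $G:N\to N'$ that are $C\ep'$-close to $h_1h_0$ and $h_1$ and satisfy \eqref{omega}. By Ehresmann's theorem they are fibrations.

Two points in one fiber are joined by a short segment, whose image is a loop in a contractible ball of $N'$. By homotopy lifting, the fibers are connected. In particular $G$ is a diffeomorphism.

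Put $f=G^{-1}F$. It is close to $h_0$, and it satisfies \eqref{omega} with $\omega\circ\omega$ in place of $\omega$. Inequalities of this form persist when both metrics are scaled down by the same factor. For small $\ep'$ they imply \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
One direction is Proposition \ref{bundles}. For the other, choose $r_0$ so that $N$ is uniformly $(\delta_0/2,r_0)$-Reifenberg, and apply Theorem \ref{main} for large $i$.
\end{proof}

\section{Examples}\label{sec7}

\subsection{Proof of Theorem \ref{ex1}}

We take the product of a surface and a circle, and slowly rotate the splitting direction into the surface as the scale grows.

Let $Y\subset\R^3$ be a smooth $\Z^2$-invariant surface bounding a thin neighborhood of the planar grid $\{x\in\Z\text{ or }y\in\Z\}$. Then $Y/\Z^2$ has genus two. Let $g_0$ be the product metric on $W=Y\times\R$. Define $p:W\to\R^3$ by the coordinates $x,y$ of $Y$ and the coordinate $z$ of $\R$.

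Call a metric $g$ on $W$ periodic if it is invariant under $L\Z^3$ for some integer $L\ge1$. Such a metric has a stable norm $\nu$ on $\R^3$: the ratio $d_g(a,b)/\nu(pa-pb)$ tends to $1$ uniformly as $d_g(a,b)\to\infty$ (see \cite[Section 8.5]{BBI}). The stable norm of $g_0$ is
\[
\nu_0(x,y,z)=\bigl(\|(x,y)\|^2+z^2\bigr)^{1/2},
\]
where $\|(x,y)\|$ is close to $|x|+|y|$. In particular $\nu_0$ is not Euclidean.

The balls of $(\R^3,\nu_0)$ have $\theta_{0,2}>0$. Otherwise, by scaling and passing to a limit, this space would be isometric to a product $\R^2\times Z$. The projection $\pi$ to $\R^2$ is affine on segments, hence may be taken linear. The metric of $Z$ pulls back to the seminorm $(\nu_0^2-|\pi|^2)^{1/2}$, which has a two-dimensional kernel. So $\nu_0^2$ would be a quadratic form.

\begin{lem}\label{tubes}
Let $g$ be periodic with stable norm $\nu$. Let $\nu'$ be a norm with $e^{-\gamma}\nu\le\nu'\le\nu$, and let $\kappa>0$. There is a smooth periodic $\phi:W\to[-\gamma,0]$ with $|d\phi|_g\le\kappa$ such that the stable norm of $e^{2\phi}g$ is within a factor $e^{\kappa}$ of $\nu'$.
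\end{lem}

\begin{proof}
Choose finitely many $\nu'$-unit vectors $v_i$ of rational direction whose symmetric convex hull nearly fills the unit ball of $\nu'$. Choose disjoint closed straight lines in $\R^3/\Z^3$ with these directions. Let $\phi_0$ be a smooth function that equals $-\log\nu(v_i)$ on the $i$-th line, lies between this value and $0$ on the tube of small radius $w$ around it, and vanishes elsewhere.

The stable norm of the Finsler metric $e^{\phi_0}\nu$ is at most $1$ at each $v_i$. By convexity it is at most slightly larger than $\nu'$.

For the lower bound, cut a path in $\R^3$ into pieces of two alternating kinds. A piece of the first kind starts and ends in the same lifted tube and meets no other tube. On it $e^{\phi_0}\ge1/\nu(v_i)$, and its displacement is within $2w$ of $\R v_i$. So its length is at least its $\nu'$-displacement minus $O(w)$. A piece of the second kind stays outside the tubes, so its length is at least its $\nu'$-displacement. Apart from the first and last, such pieces join distinct tubes, and their lengths are bounded below independently of $w$. Hence the stable norm is at least $(1-O(w))\nu'$.

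Now put $\phi=\phi_0(p/L)$, with $L$ a large multiple of the period of $g$. On pieces of paths of diameter about $\sqrt L$, the function $\phi$ is nearly constant and $d_g$ is nearly $\nu$. So as $L\to\infty$, the stable norm of $e^{2\phi}g$ tends to that of $e^{\phi_0}\nu$, while $|d\phi|_g\to0$.
\end{proof}

Let $R_\vartheta$ be the rotation by $\vartheta$ in the $(x,z)$-plane. Fix $K\ge1$ with $|\log(\nu_0\circ R_\vartheta/\nu_0)|\le K|\vartheta|/\pi$. For a large integer $J$ set
\[
\nu_j=e^{-Kj/J}\,\nu_0\circ R_{j\pi/2J},\qquad0\le j\le J .
\]
All these normed spaces are isometric, and $e^{-3K/2J}\le\nu_j/\nu_{j-1}\le e^{-K/2J}$.

Inductively choose periodic metrics $g_j=e^{2\phi_j}g_{j-1}$ and radii $J\le t_0\le\dots\le t_J$ as follows. Apply Lemma \ref{tubes} to $g_{j-1}$ with $\nu'=\nu_j$, $\gamma=2K/J$ and $\kappa=J^{-2}t_{j-1}^{-1}$. Once $g_j$ is defined, take $t_j$ so large that
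\begin{equation}\label{stable}
|d_{g_j}(a,b)-\nu_j(pa-pb)|\le(t_j+d_{g_j}(a,b))/J\qquad(a,b\in W).
\end{equation}

The sum $\sum_{i>j}\phi_i$ is bounded by $2K$ and oscillates by $O(1/J)$ on balls of radius $O(t_j)$. Also $|\phi_j|\le2K/J$. So a $g_J$-ball of radius $t$ is $O(t/J)$-close to a ball in
\begin{itemize}
\item $(W,c^2g_0)$ for some $c\in[e^{-2K},1]$, if $t\le t_0$;
\item $(\R^3,\nu_{j-1})$, if $t_{j-1}\le t\le t_j$;
\item $(\R^3,\nu_J)$, if $t\ge t_J$.
\end{itemize}

Let $L\ge Jt_J$ be a period of $g_J$. Let $M_J$ be the quotient of $(W,g_J)$ by $JL\Z\times L\Z\times L\Z$, with distances multiplied by $10e^K/(JL)$. The estimate \eqref{stable} passes to the quotient, and
\[
\nu_J=e^{-K}\bigl(x^2+\|(-z,y)\|^2\bigr)^{1/2}.
\]
So at the scales corresponding to $t\ge t_J$, the manifold $M_J$ is close to the product of $\bS$ and a flat Finsler torus of diameter $O(1/J)$. In particular $M_J\to\bS$.

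We check Lemma \ref{seq}(1) with $\delta_J=1/J$. All the models split off a line, so $\theta_{q,1}\to0$ uniformly. Suppose $\theta_{q_i,\ell_i}(r_i)\to0$ with $\ell_i\ge2$. If the radii $r_i$, measured in $W$, were unbounded, some limit ball would have tangent cone $\R$ or $(\R^3,\nu_0)$ at its center. By Lemma \ref{charts}(1),(2) this cone would have $\theta_{0,2}=0$, which is false. So these radii are bounded, and eventually $\ell_i\le3$. Balls of radius $o(r_i)$ then converge, after rescaling, to a Euclidean ball in $\R^3$. This verifies the generalized Reifenberg condition.

Finally, $M_J=\Sigma\times S^1$ with $\chi(\Sigma)<0$, and the circles $\{\mathrm{pt}\}\times S^1$ have length $O(1/J)$. A continuous $1$-Gromov-Hausdorff approximation $f:M_J\to\bS$ is null-homotopic on these circles. So it is homotopic to a map that factors through $\Sigma$. The pullback of $\R\to\bS$ by $f$ is therefore $\hat\Sigma\times S^1$, for a $\Z$-cover $\hat\Sigma$ of $\Sigma$.

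If $f$ were a fibration, this space would be homotopy equivalent to a compact fiber. Then $\hat\Sigma$ would have finite-dimensional rational homology, and the Wang sequence would give $\chi(\Sigma)=0$. This contradiction proves Theorem \ref{ex1}.\qed

\begin{rem}\label{nolip}
Lemma \ref{tubes} also holds on $W=\R^3$, and $\phi$ vanishes outside a set of arbitrarily small density. Start from the Euclidean metric and apply the lemma $I$ times with $\nu'=e^{-\gamma}\nu$, separating the scales as above. Large distances are multiplied by about $e^{-I\gamma}$, while at least half of the volume remains. A rescaled quotient $N$ is uniformly $(C\gamma,1)$-Reifenberg and $C\gamma$-close to the flat cubical torus $M$ of side $10$, and its volume tends to infinity with $I$. So surjections $M\to N$ admit no uniform Lipschitz bound.
\end{rem}

\subsection{Proof of Theorem \ref{ex2}}

For $0<\alpha\le1/20$, $0<\mu\le1$ and $r\in[0,\pi]$, put
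\[
w=\mu^2+\sin^2r,\qquad y=\frac{\sin^2r}{w},\qquad a=\Bigl(\frac{\mu^2}{w}\Bigr)^{1/8}\sin r,\qquad b=w^{-\alpha}.
\]
Let $F$ be $S^3$ with the smooth metric $dr^2+a^2g_{S^2}$, and give $F\times\R$ the metric $g=g_F+b^2dz^2$.

\smallskip
\emph{Curvature.} We have $a'/a=(1-y/4)\cot r$ and $|a'|\le1-y/4$. Hence
\[
-\frac{a''}{a}=1-\frac y4+\frac{\cos^2r}{w}\Bigl(\frac34-\frac{9y}{16}\Bigr)\ge\frac3{16w},\qquad\frac{1-a'^2}{a^2}\ge\frac1{4w}.
\]
So $\sec_F\ge3/(16w)$. The eigenvalues of $\nabla^2b/b$ are
\[
\frac{b''}{b}=\frac{\alpha\cos^2r}{w}\bigl(4(\alpha+1)y-2\bigr)+2\alpha y,\qquad\frac{a'b'}{ab}=-\frac{2\alpha\cos^2r}{w}\Bigl(1-\frac y4\Bigr),
\]
the second with multiplicity two. They are at most $7\alpha/w$, so the horizontal Ricci curvature $\Ric_F-\nabla^2b/b$ is nonnegative. The mixed terms vanish. The vertical Ricci curvature is
\[
-\frac{\Delta b}{b}=\frac{\alpha\cos^2r}{w}\bigl(6-(5+4\alpha)y\bigr)-2\alpha y\ge-2\alpha .
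\]

Multiply distances by $\alpha^{1/4}$, and divide by a translation in $z$ so that the $z$-circles over $r=\pi/2$ have length $10$. The resulting manifold $M_{\alpha,\mu}$ has $\Ric\ge-2\sqrt\alpha$. Since $b$ is smallest at $r=\pi/2$, it is $C\alpha^{1/4}$-close to $\bS$.

\smallskip
\emph{The generalized Reifenberg condition.} We work before rescaling. Fix $x\in F$, $t>0$ and a small $\kappa>0$. Let $b_0$ be the minimum of $b$ on $B_{3t}(x)$. Over this ball, $g\ge g_F+b_0^2dz^2$.

Call the balls of radius $\kappa\min\{t,1\}$ about the two poles the caps. On $B_{3t}(x)$, outside the caps, $b\le(13/\kappa)^{2\alpha}b_0$. A geodesic of the product metric can be modified, at an extra length of $8\kappa t$, so that it moves in $z$ only outside the caps. Hence, uniformly in $x,t,\mu$, the ball $B_t((x,z))$ is $o(t)$-close to the corresponding ball of the Riemannian product $F\times\R$ as $\alpha\to0$.

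These products have nonnegative sectional curvature. So they satisfy \eqref{GR} at all scales with a universal function and any $\delta>0$; see \cite[Section 5]{HH}, which deduces this from \cite[Corollary 5.2]{LN}. By Lemma \ref{seq}(1), each $M_{\alpha,\mu}$ satisfies the $(\Phi;1,\alpha)$-generalized Reifenberg condition for a single $\Phi$.

\smallskip
\emph{Non-existence.} Fix $\alpha$ small in terms of $\delta$. Suppose that along a sequence $\mu\to0$ there are maps $M_{\alpha,\mu}\to\bS$ with $K^{-1}\le|df|\le K$. Lift them to real functions on $F\times\R$.

Rescale $g$ by the distance factor $\mu^{-1/8}$ at a pole, and rescale and translate the functions so that the gradient bounds persist and they vanish there. Since $a\le\mu^{1/4}$, the spaces converge to the Grushin half-plane
\[
\mathbb G=\bigl([0,\infty)\times\R,\ dr^2+r^{-4\alpha}dz^2\bigr),
\]
as in \cite{PW}. It has the usual topology. The dilations $(r,z)\mapsto(cr,c^{1+2\alpha}z)$ show that distance on its boundary is a positive multiple of $|z-z'|^{1/(1+2\alpha)}$.

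The functions subconverge to a $K$-Lipschitz function $f:\mathbb G\to\R$. Taking limits of integral curves of $\nabla f/|\nabla f|^2$, we find through each point a $K$-Lipschitz curve $\gamma:\R\to\mathbb G$ with $f(\gamma(t))=t$.

Fix a compact boundary segment, and $T>0$ with $|f|\le T/4$ on it. For small $\tau$, the segment contains at least $c\tau^{-1-2\alpha}$ points at mutual distances greater than $K\tau$. At least $c'\tau^{-2\alpha}$ of them have their $f$-values in one interval of length $\tau$. Choose a curve $\gamma_i$ through each such point $x_i$. The points $\gamma_i(\pm T)$ lie in a fixed compact set. So for small $\tau$ there are three indices, say $1,2,3$, for which the points $\gamma_i(T)$ are within $T/4K$ of each other, and so are the points $\gamma_i(-T)$.

Let $A^\pm$ be the union of the three arcs of $\gamma_i$ from $x_i$ to $\gamma_i(\pm T)$ and of geodesics joining their far ends. These geodesics lie in $\{\pm f\ge3T/4\}$. If the ascending arc from $x_i$ meets the descending arc from $x_j$, then
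\[
d(x_i,x_j)\le K|f(x_i)-f(x_j)|\le K\tau,
\]
so $i=j$. Thus $A^+\cap A^-=\{x_1,x_2,x_3\}$, and each $A^\pm$ remains arcwise connected when these three points are removed.

Each $A^\pm$ therefore contains a tripod with endpoints $x_1,x_2,x_3$. A third tripod can be drawn in the half-plane $r<0$, with the same endpoints. This embeds the graph $K_{3,3}$ in the plane, which is impossible. So $M_{\alpha,\mu}$ has the required properties for all small $\mu$.\qed

\end{document}
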